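\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Real threefolds close to the Petrovsky--Oleinik bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-singular real hypersurface of even degree $d$ divides $\RP^4$ into two halves. By the Petrovsky--Oleinik inequality their Euler characteristics differ by at most $\frac{115}{192}d^4+O(d^3)$. Here we construct hypersurfaces for which the difference is $\frac{103}{192}d^4+O(d^3)$. This does not decide whether the inequality is asymptotically sharp, but it closes more than two thirds of the gap left by the Chebyshev hypersurfaces.
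\end{abstract}
\maketitle

\section{Introduction}

Let $n$ be even and let $f$ be a real form of even degree $d$ in $n+1$ variables which defines a non-singular hypersurface. The sign of $f$ is well defined on $\RP^n$. Put
$$B_\pm=\{\pm f\geq 0\}\subset\RP^n\qquad\text{and}\qquad \delta(f)=\chi(B_+)-\chi(B_-).$$
The hypersurface has odd dimension, so $\chi(B_+)+\chi(B_-)=1$, and $\delta(f)$ determines the Euler characteristic of each half. One of the basic restrictions on the topology of real algebraic varieties is the following bound, which we state in Arnold's form.

\begin{thm}[Petrovsky--Oleinik inequality] \cite{Pet}, \cite{PO}, \cite{Arn} \label{thm:PO}
One has $|\delta(f)|\leq \Pi_{n+1}(d)$, where $\Pi_{n+1}(d)$ is the number of points $k\in\Z^{n+1}$ such that $0<k_i<d$ for all $i$ and $\sum k_i=(n+1)d/2$.
\end{thm}

For hypersurfaces in $\RP^4$ the bound is
$$\Pi_5(d)=\frac{115}{192}\,d^4+O(d^3).$$

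Petrovsky showed that the inequality is sharp for plane curves \cite{Pet}, and Viro constructed surfaces in $\RP^3$ which are extremal for its counterpart in odd $n$ \cite{Vir1}. Arnold interpreted $\delta(f)$ as the index of the gradient of $f$, extended the bound to homogeneous vector fields, and asked whether it is sharp \cite{Arn}. Khovanskii proved that it is sharp for vector fields \cite{Kho}, but his fields are not required to be gradients. For hypersurfaces of dimension at least three, sharpness is recorded as an open question by Degtyarev and Kharlamov \cite[Section 2.4]{DK}.

In large degree the known threefolds stay far from the bound. The maximal threefolds of Itenberg and Viro have $|\delta|\sim\frac{5}{24}d^4$, see \cite{Dem1}. Chmutov's hypersurfaces $T_d(x_1)+\dots+T_d(x_4)=1$, where $T_d$ is the Chebyshev polynomial (compare \cite{Chm}), have $|\delta|\sim\frac38d^4=\frac{72}{192}d^4$, by a count of critical points. We know of no earlier family for which $|\delta|/d^4$ has limit greater than $\frac12$. In Section \ref{sec:proof} we prove the following.

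\begin{thm}\label{thm:main}
For every even $d$ there is a real form $f_d$ of degree $d$ in five variables, defining a non-singular hypersurface, such that
$$\delta(f_d)=\frac{103}{192}\,d^4+O(d^3).$$
\end{thm}

This falls short of asymptotic sharpness, which we neither prove nor disprove. The forms $f_d$ attain the fraction $103/115\approx0.896$ of the bound, against $72/115\approx 0.626$ for the Chebyshev hypersurfaces.

The forms are obtained by Viro's combinatorial patchworking, which is recalled in Section \ref{sec:prelim}. Section \ref{sec:even} expresses $\delta$ as a weighted count of certain faces of the triangulation. This count is additive when a polytope is cut along hyperplanes at odd lattice distance from the origin, which reduces the problem to triangulating the cube $[-1,1]^4$. Section \ref{sec:cube} contains the construction: the cube is cut along such hyperplanes into $75$ cells of four kinds, and the count is carried out on each kind. Finally, in Section \ref{sec:proof} the Newton simplex is filled with mirror images of the cube.

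\section{Preliminaries}\label{sec:prelim}

\subsection{Regular subdivisions}
Volumes in $\R^4$ are normalised so that the unit simplex has volume $1$. Thus every lattice $4$-simplex has positive integer volume, the cube $C=[-1,1]^4$ has volume $384$, and the simplex
$$\Delta_d=\{x\in\R^4 \mid x_i\geq0,\ x_1+\dots+x_4\leq d\}$$
has volume $d^4$.

Let $V\subset\Z^4$ be finite and let $\nu:V\to\R$ be a function, whose values are called heights. An affine function $\ell$ \textbf{supports} a subset $W\subset V$ if $\ell=\nu$ on $W$ and $\ell<\nu$ on $V\setminus W$. The convex hulls of the supported subsets form a polyhedral subdivision of $\Conv V$. Subdivisions of this kind are called \textbf{regular}. We do not require every lattice point to be a vertex.

We use the standard refinement property, see \cite[Section 2.3]{DRS}. If $\eta:V\to\R$ is a second function and $\varepsilon>0$ is small, then the subdivision given by $\nu+\varepsilon\eta$ is obtained by subdividing each cell $\Conv W$ of $\nu$ according to the heights $\eta|_W$. If $\eta$ is generic, the result is a triangulation.

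\subsection{Combinatorial patchworking}
Let $d$ be even and let $\cT$ be a regular triangulation of $\Delta_d$ with vertex set $V\subset\Z^4$ and heights $\nu$. For $s\in\{\pm1\}^4$, reflect $\cT$ into the orthant with signs $s$, and give the image of $v\in V$ the sign $s^v=s_1^{v_1}\cdots s_4^{v_4}$. The sixteen copies of $\Delta_d$ form a cross-polytope. Identifying antipodal points of its boundary gives a decomposition $K$ of $\RP^4$ into simplices, and the signs descend to $K$ because $d$ is even. Let $K_\pm$ be the union of the simplices of $K$ whose vertices all have the sign $\pm$.

\begin{thm}[Viro] \cite{Vir2} \label{thm:viro}
For small $t>0$, the homogenisation $f$ of degree $d$ of the polynomial $\sum_{v\in V}t^{\nu(v)}x^v$ defines a non-singular hypersurface, and $B_\pm$ is homotopy equivalent to $K_\pm$.
\end{thm}

Viro's theorem gives a piecewise linear model of $B_\pm$, and this model retracts onto $K_\pm$ simplex by simplex, see \cite[Lemma 4.2]{Ore}. Only polynomials with positive coefficients are needed below.

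\section{Even faces}\label{sec:even}

\subsection{The Euler characteristic}
The Euler characteristics of patchworked hypersurfaces and their halves were studied in relation to Theorem \ref{thm:PO} by Orevkov \cite{Ore}. The next lemma is a computation of the same kind, in the form that we need.

\begin{definition}
A lattice simplex is \textbf{even} if its dimension is even and the sum of its vertices belongs to $2\Z^4$.
\end{definition}

For a simplex $\tau$ of $\cT$, let $c(\tau)$ be the total contribution of its copies in $K$ to $\chi(K_+)-\chi(K_-)$. By Theorem \ref{thm:viro},
\begin{equation}\label{eq:sum}
\delta(f)=\sum_{\tau\in\cT}c(\tau),\qquad\text{and}\qquad |c(\tau)|\leq16.
\end{equation}
Throughout, a simplex counts as one of its own faces.

\begin{lemma}\label{lem:c}
If $\tau$ is not contained in $\partial\Delta_d$, then $c(\tau)$ is $(-2)^{4-\dim\tau}$ times the number of even faces of $\tau$.
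\end{lemma}

\begin{proof}
The simplex $\tau$ has sixteen distinct copies in $K$. If $W$ is its vertex set, then
$$c(\tau)=(-1)^{\dim\tau}\sum_{s\in\{\pm1\}^4}\Big(\prod_{v\in W}\frac{1+s^v}{2}-\prod_{v\in W}\frac{1-s^v}{2}\Big).$$
The expression in brackets equals $2^{-\dim\tau}\sum_F\prod_{v\in F}s^v$, where $F$ runs over the subsets of $W$ of odd cardinality. The sum of $\prod_{v\in F}s^v$ over $s$ is $16$ if $\sum_{v\in F}v\in2\Z^4$, and is zero otherwise.
\end{proof}

\begin{lemma}\label{lem:unique}
A lattice $4$-simplex of odd volume has exactly one even face.
\end{lemma}

\begin{proof}
As $v$ runs over the vertices, the vectors $(1,v)$ form a basis of $(\Z/2)^5$. Even faces correspond to expressions of $(1,0)$ in this basis.
\end{proof}

\subsection{Cutting along odd hyperplanes}
Call a hyperplane \textbf{odd} if it has an equation $\lambda(x)=k$, where $\lambda$ is a linear form with integer coefficients and $k$ is an odd integer. A $4$-dimensional lattice polytope is \textbf{odd} if all of its facets lie in odd hyperplanes. For instance, the cube $C$ is odd.

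\begin{definition}
Let $\cT$ be a lattice triangulation of an odd polytope. The \textbf{weight} of an even simplex $F$ of $\cT$ and the weight of $\cT$ are
$$w(F)=\sum_{\tau\in\cT,\ \tau\supset F}(-2)^{4-\dim\tau}\qquad\text{and}\qquad w(\cT)=\sum_{F\ \mathrm{even}}w(F).$$
\end{definition}

\begin{lemma}\label{lem:add}
Let $\cT$ be a lattice triangulation of an odd polytope $P$.
\begin{enumerate}
\item No even simplex lies in an odd hyperplane.
\item An even $4$-simplex of $\cT$ has weight $1$. An even triangle contained in exactly $m$ four-dimensional simplices has weight $4-m$.
\item If $\cT$ refines a subdivision of $P$ into odd polytopes $P_i$, then $w(\cT)=\sum_i w(\cT|_{P_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an odd number of lattice points satisfy $\lambda=k$ with $k$ odd, then $\lambda$ is odd on their sum. This proves the first statement. In particular an even triangle is not contained in $\partial P$, so its link is a cycle of length $m$ and its weight is $4-2m+m$. Likewise an even simplex is not contained in any $\partial P_i$. Hence it lies in exactly one $P_i$, together with every simplex containing it.
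\end{proof}

\begin{example}
The same definitions make sense in the plane, where an even triangle has weight $1$. The square $[-1,1]^2$, of normalised area $8$, is the union of the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$ and of five triangles of area $1$. All six are even, and the ratio $6/8$ is the leading coefficient of $\Pi_3(d)$. Triangles of area $3$ around a lattice point also appear in Itenberg's counterexamples to the Ragsdale conjecture \cite{Ite}.
\end{example}

\section{A triangulation of the cube}\label{sec:cube}

This section constructs a regular triangulation of $C$ of weight $206$. Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$ and put $e_5=-(e_1+\dots+e_4)$. For $J\subset\{1,\dots,5\}$ write $e_J=\sum_{j\in J}e_j$. The group $\mathfrak S_5$ acts on $\Z^4$ by permuting the $e_j$, and its subgroup $\mathfrak S_4$, which permutes the coordinates, preserves $C$.

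\subsection{The cells}
Cut $C$ along the twelve odd hyperplanes $x_i-x_j=1$. For a set $I$ of ordered pairs, put
$$R(I)=\{x\in C\mid x_i-x_j\geq1\text{ for }ij\in I,\ \ x_i-x_j\leq1\text{ for }ij\notin I\}.$$
The $4$-dimensional sets $R(I)$ are the domains of linearity of the convex function
$$\nu_0(x)=\sum_{i<j}\max\{|x_i-x_j|-1,\,0\}.$$
We describe four kinds of polytopes contained in them. Each inclusion below is checked on the listed vertices.

\subsubsection{The zonotope}
Let $Z$ be the Minkowski sum of the five segments $[0,e_j]$. Its vertices are the $e_J$ with $1\leq|J|\leq4$, and $Z\subset R(\emptyset)$. Any four of the $e_j$ form a basis of $\Z^4$, so $\Vol Z=5\cdot24=120$.

\subsubsection{Pyramids}
Let $a,b\in\Z^4$ and suppose that $g_1,g_2,g_3,a-b$ is a basis of $\Z^4$. For $J\subset\{1,2,3\}$ put $b_J=b+\sum_{j\in J}g_j$. The \textbf{pyramid} with apex $a$ over the cube with vertices $b_J$ has volume $6$. We use the following two.
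$$\begin{array}{c|c|c|c|c}
 & a & b & g_1,g_2,g_3 & I\\ \hline
P_1 & (1,0,0,-1) & (1,0,0,0) & e_2,e_3,e_5 & \{14\}\\
P_2 & (0,-1,-1,-1) & (1,-1,-1,-1) & e_2,e_3,e_4 & \{12,13,14\}
\end{array}$$
Each lies in the indicated $R(I)$, and in both cases
\begin{equation}\label{eq:parP}
a+b+b_{123}\in2\Z^4.
\end{equation}

\subsubsection{Bowties}
Let $p\in\Z^4$ and let $g_1,g_2,g_3,g_4$ be a basis of $\Z^4$. Put
\begin{align*}
q_1&=p+g_1, & q_2&=p+g_2, & q_{12}&=p+g_1+g_2,\\
r_1&=p+g_3, & r_2&=p+g_4, & r_{12}&=p+g_3+g_4.
\end{align*}
We call the convex hull of these six points and $p$ a \textbf{bowtie}. In the coordinates $(u_1,u_2,v_1,v_2)$ with origin $p$ and basis $g_1,\dots,g_4$, it is given by $u_i,v_j\geq0$ and $u_i+v_j\leq1$ for all $i,j$. The hyperplanes $u_1=u_2$ and $v_1=v_2$ cut it into four unit simplices, so its volume is $4$. We use the following two.
$$\begin{array}{c|c|c|c|c}
 & p & g_1,g_2 & g_3,g_4 & I\\ \hline
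S_1 & (1,0,0,0) & -e_3,-e_4 & e_2,e_5 & \{13,14\}\\
S_2 & (1,1,-1,-1) & e_3,e_4 & -e_1,-e_2 & \{13,14,23,24\}
\end{array}$$
Each lies in the indicated $R(I)$, and in both cases
\begin{equation}\label{eq:parS}
p+q_1+q_2+r_1+r_2\in2\Z^4.
\end{equation}

\subsubsection{Simplices}
Let $N\subset R(\{13,14,24\})$ be the simplex with vertices
$$(1,0,0,-1),\ (1,1,0,0),\ (0,0,-1,-1),\ (1,1,0,-1),\ (1,0,-1,-1).$$
It has volume $1$. It is even, since its vertices add up to $(4,2,-2,-4)$.

\begin{lemma}\label{lem:cells}
The domains of linearity of $\nu_0$ on $C$ are the images under $\mathfrak S_4$ of the following polytopes, and all of them are odd.
$$\begin{array}{c|cccccccc}
\text{polytope} & Z & P_1 & P_2 & -P_2 & S_1 & -S_1 & S_2 & N\\ \hline
\text{number of images} & 1 & 12 & 4 & 4 & 12 & 12 & 6 & 24
\end{array}$$
\end{lemma}

\begin{proof}
The map $x\mapsto-x$ reverses every pair in $I$. The eight sets $I$ attached to these polytopes lie in distinct $\mathfrak S_4$-orbits, whose sizes are the numbers in the table. We thus obtain $75$ polytopes lying in distinct sets $R(I)$. Their total volume is
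$$120+20\cdot6+30\cdot4+24=384=\Vol C.$$
So each of them equals the set $R(I)$ containing it, and no other $R(I)$ is $4$-dimensional. Their facets lie in the odd hyperplanes $x_i=\pm1$ and $x_i-x_j=1$.
\end{proof}

\subsection{The heights}
Let $V_0$ be the set of non-zero lattice points of $C$. If $v\in V_0$ has $i$ coordinates equal to $1$ and $j$ coordinates equal to $-1$, define $\eta(v)$ by the table
$$\begin{array}{c|ccccc}
 & j=0 & j=1 & j=2 & j=3 & j=4\\ \hline
i=0 & & 3 & 13 & 40 & 0\\
i=1 & 0 & 13 & 40 & 0 & \\
i=2 & 40 & 41 & 70 & & \\
i=3 & 13 & 0 & & & \\
i=4 & 3 & & & &
\end{array}$$
Let $\cT_C$ be the regular subdivision of $C$ given by the heights $\nu_0+\varepsilon\eta$ on $V_0$, for small $\varepsilon>0$. It is $\mathfrak S_4$-invariant. By the refinement property, it is obtained by subdividing each cell of Lemma \ref{lem:cells} according to $\eta$. The points of $V_0$ in a cell are exactly its vertices listed above.

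In each of the next three lemmas we exhibit supported simplices whose volumes add up to the volume of the cell. This shows that they are all of the maximal cells in it.

\begin{lemma}\label{lem:Z}
The restriction of $\cT_C$ to $Z$ is a triangulation of weight $66$.
\end{lemma}

\begin{proof}
We have $\eta(e_J)=h_{|J|}$, where $(h_1,h_2,h_3,h_4)=(0,40,13,3)$. So the subdivision of $Z$ is $\mathfrak S_5$-invariant. A linear form $\xi$ is given by five numbers $\xi_j=\xi(e_j)$ with sum zero. If $\xi_1\geq\dots\geq\xi_5$, then the maximum of $\xi(e_J)-\eta(e_J)$ over the sets with $|J|=k$ is
$$m_k=\xi_1+\dots+\xi_k-h_k.$$
The function $\xi-\max_km_k$ supports the set of points $e_J$ at which the overall maximum is attained. This gives the following cells.
$$\begin{array}{c|c|c|l|c}
 & \xi & (m_1,m_2,m_3,m_4) & \text{vertices} & \text{orbit}\\ \hline
1 & (0,0,0,0,0) & (0,-40,-13,-3) & e_1,e_2,e_3,e_4,e_5 & 1\\
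2 & (1,1,1,1,-4) & (1,-38,-10,1) & e_1,e_2,e_3,e_4,e_{1234} & 5\\
3 & (6,6,6,-9,-9) & (6,-28,5,6) & e_1,e_2,e_3,e_{1234},e_{1235} & 10\\
4 & (7,7,6,-10,-10) & (7,-26,7,7) & e_1,e_2,e_{123},e_{1234},e_{1235} & 30\\
5 & (23,23,-10,-10,-26) & (23,6,23,23) & e_1,e_2,e_{123},e_{124},e_{1234} & 30\\
6 & (39,39,-26,-26,-26) & (39,38,39,23) & e_1,e_2,e_{123},e_{124},e_{125} & 10\\
7 & (41,40,-27,-27,-27) & (41,41,41,24) & e_1,e_{12},e_{123},e_{124},e_{125} & 20
\end{array}$$
The last column is the size of the $\mathfrak S_5$-orbit. The simplices in rows $1$ and $2$ have volumes $5$ and $3$, and the others have volume $1$. The total is
$$5+15+10+30+30+10+20=120=\Vol Z.$$

By Lemma \ref{lem:unique} each of these simplices has exactly one even face. Since $e_1+\dots+e_5=0$, a sum $\sum k_je_j$ lies in $2\Z^4$ when all the $k_j$ have the same parity. Therefore the simplices in rows $1$, $2$, $3$ and $5$ are themselves even, and they contribute $1+5+10+30=46$.

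The even face in row $4$ is the triangle $\{e_{123},e_{1234},e_{1235}\}$. Its orbit consists of $10$ triangles, shared among $30$ simplices. The even face in rows $6$ and $7$ is the triangle $\{e_{123},e_{124},e_{125}\}$, whose orbit again consists of $10$ triangles shared among $30$ simplices. So each of these $20$ triangles lies in three $4$-simplices and has weight $1$. The total weight is $46+20=66$.
\end{proof}

\begin{lemma}\label{lem:P}
The restriction of $\cT_C$ to each of $P_1$, $P_2$ and $-P_2$ is a triangulation of weight $4$.
\end{lemma}

\begin{proof}
The subdivision of a pyramid is the cone with apex $a$ over the subdivision of its base. The height of $b_J$ depends only on $|J|$. For $|J|=0,1,2,3$ it equals $0,\alpha,13,\gamma$, where $(\alpha,\gamma)$ is $(40,3)$ for $P_1$, $(40,0)$ for $P_2$, and $(41,3)$ for $-P_2$.

Let $y_1,y_2,y_3$ be the coordinates on the base with origin $b$ and basis $g_1,g_2,g_3$. Then
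\begin{align*}
\alpha y_1+(13-\alpha)(y_2+y_3)&\quad\text{supports}\quad\{b,b_1,b_{12},b_{13}\},\\
(26-\gamma)y_1+(\gamma-13)(y_2+y_3)&\quad\text{supports}\quad\{b,b_{12},b_{13},b_{123}\}.
\end{align*}
Permuting the indices and coning from $a$, we obtain six simplices of volume $1$, which fill the pyramid.

We have $b_1+b_{12}+b_{13}=b_{123}+2b_1$, so by (\ref{eq:parP}) the three simplices of the first kind are even. The three simplices of the second kind share the even triangle $\{a,b,b_{123}\}$, which has weight $1$. By Lemma \ref{lem:unique} there are no other even faces.
\end{proof}

\begin{lemma}\label{lem:S}
The restriction of $\cT_C$ to each bowtie is a triangulation. Its weight is $2$ for $-S_1$ and $S_2$, and $0$ for $S_1$.
\end{lemma}

\begin{proof}
After subtracting an affine function we may suppose that the heights vanish at $p,q_1,q_2,r_1,r_2$. The heights at $q_{12}$ and $r_{12}$ become
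$$A=\eta(p)+\eta(q_{12})-\eta(q_1)-\eta(q_2),\qquad B=\eta(p)+\eta(r_{12})-\eta(r_1)-\eta(r_2).$$
The pair $(A,B)$ is $(14,-67)$ for $S_1$, $(18,17)$ for $-S_1$, and $(28,3)$ for $S_2$. In all cases $A>0$ and $A>B$. Hence, for $\{i,j\}=\{1,2\}$,
$$A(u_1+u_2+v_i-1)+Bv_j\quad\text{supports}\quad\{q_{12},q_1,q_2,r_i,r_{12}\}.$$
These two simplices contain the triangle $F=\{q_1,q_2,r_{12}\}$. It is even by (\ref{eq:parS}), because $r_{12}=r_1+r_2-p$.

Suppose $B>0$. Then the zero function supports $\{p,q_1,q_2,r_1,r_2\}$, and $B(u_1+u_2+v_1+v_2-1)$ supports $\{q_1,q_2,r_1,r_2,r_{12}\}$. We have found four simplices of volume $1$. One of them is even and the other three contain $F$, so the weight is $1+1=2$.

Suppose $B<0$. Then $Bv_j$ supports $\{p,q_1,q_2,r_i,r_{12}\}$ for $\{i,j\}=\{1,2\}$. Again there are four simplices of volume $1$, but now all of them contain $F$, so the weight is $0$.
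\end{proof}

\begin{proposition}\label{prop:cube}
The subdivision $\cT_C$ is a regular triangulation of $C$ of weight $206$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:add} the weight is the sum of the weights of the cells of Lemma \ref{lem:cells}. Each of the $24$ images of $N$ is an even simplex of volume $1$ and contributes $1$. Lemmas \ref{lem:Z}, \ref{lem:P} and \ref{lem:S} then give
\[w(\cT_C)=66+20\cdot4+18\cdot2+12\cdot0+24=206.\qedhere\]
\end{proof}

\section{Threefolds of large degree}\label{sec:proof}

We now fill $\Delta_d$ with mirror images of the cube. Repeating a triangulated box is a common device in patchworking, see for example \cite[Section 5.4]{Dem2}. Here the walls between the boxes are odd, so they make no contribution.

\begin{proposition}\label{prop:glue}
Let $\cT_0$ be any regular lattice triangulation of $C$. For every even $d$ there is a real form $f_d$ of degree $d$ in five variables, defining a non-singular hypersurface, such that
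$$\delta(f_d)=\frac{w(\cT_0)}{384}\,d^4+O(d^3).$$
\end{proposition}

\begin{proof}
The cubes $C+2k$, for $k\in\Z^4$, tile $\R^4$. Let $U$ be the union of those contained in the interior of $\Delta_d$. Every point of $\Delta_d\setminus U$ is within bounded distance of $\partial\Delta_d$. So $\Vol(\Delta_d\setminus U)=O(d^3)$, and $U$ consists of $d^4/384+O(d^3)$ cubes.

Define a continuous folding map $\rho:\R^4\to C$ by
$$\rho(x)_i=(-1)^{k_i}(x_i-2k_i)\qquad\text{for }x\in C+2k.$$
On each cube $\rho$ is an affine isomorphism onto $C$ which preserves the lattice and the residues of lattice points modulo $2$. Pulling back $\cT_0$ therefore triangulates $U$ in such a way that each cube has weight $w(\cT_0)$.

This triangulation extends to a regular triangulation $\cT$ of $\Delta_d$. To see this, let $V$ consist of its vertices together with the five vertices of $\Delta_d$. Let $\psi:\R\to\R$ be the piecewise linear function which interpolates $x^2$ at the odd integers. The function $\Psi(x)=\sum\psi(x_i)$ is convex, and its domains of linearity are the cubes $C+2k$. So each cube of $U$ is a cell of the subdivision given by $\Psi|_V$. Let $\mu:C\to\R$ be a convex function whose domains of linearity are the $4$-simplices of $\cT_0$. Refining by $\mu\circ\rho$ produces the required simplices in $U$. A further refinement by generic heights leaves these simplices unchanged and triangulates the rest of $\Delta_d$.

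Let $f_d$ be the form obtained from $\cT$ by Theorem \ref{thm:viro}. Every simplex of $\cT$ which is not contained in $U$ is a face of a $4$-simplex in the closure of $\Delta_d\setminus U$. There are $O(d^3)$ such $4$-simplices, since each has volume at least $1$. Hence by (\ref{eq:sum}) and Lemma \ref{lem:c},
$$\delta(f_d)=\sum_{\tau\subset U}c(\tau)+O(d^3)=\sum_{\substack{F\subset U\\ F\text{ even}}}\ \sum_{F\subset\tau\subset U}(-2)^{4-\dim\tau}+O(d^3).$$
The cubes are odd, so by Lemma \ref{lem:add} an even simplex $F\subset U$ lies in exactly one cube, along with all the simplices containing it. The double sum is therefore $w(\cT_0)$ times the number of cubes in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:glue} to the triangulation $\cT_C$ of Proposition \ref{prop:cube}, and note that $206/384=103/192$.
\end{proof}

The index of $\operatorname{grad}f$ at the origin of $\R^5$ is $1-2\chi(B_-)=\delta(f)$, see \cite{Arn}. Also, the real part of the double cover $y^2=f$ of $\CP^4$ is the double of $B_+$ up to a twist which does not affect the Euler characteristic, so its Euler characteristic is $2\chi(B_+)=1+\delta(f)$. This gives two other forms of the theorem.

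\begin{corollary}
For even $d$ the following exist.
\begin{enumerate}
\item A homogeneous gradient vector field of degree $d-1$ on $\R^5$ with an isolated zero of index $\frac{103}{192}d^4+O(d^3)$.
\item A non-singular real double cover of $\CP^4$, branched along a hypersurface of degree $d$, whose real part has Euler characteristic $\frac{103}{192}d^4+O(d^3)$.
\end{enumerate}
\end{corollary}

By Theorem \ref{thm:PO} and Proposition \ref{prop:glue}, every regular lattice triangulation of $C$ has weight at most $230$. A single one of weight $230$ would show that the Petrovsky--Oleinik inequality is asymptotically sharp in $\RP^4$. The triangulation $\cT_C$ would reach this value if the twelve images of $S_1$ had weight $2$, as the other eighteen bowties do. We do not know whether a regular triangulation of weight $230$ exists.

\end{document}
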